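\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\Hi}{\mathcal{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Frames and diagonals by finite rank approximation]{Frames with prescribed norms and diagonals of operators, by finite rank approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a positive invertible operator on a separable Hilbert space, and let $\bc$ be a bounded sequence of non negative numbers. Antezana, Massey, Ruiz and Stojanoff gave sufficient conditions for the existence of a frame with frame operator $S$ and squared norms $\bc$. We give a short proof of their theorem. It consists in writing $S$ as an increasing limit of finite rank operators whose increments have large trace compared with their rank. We also give a short proof of their form of A.~Neumann's Schur-Horn theorem for selfadjoint operators. Both proofs use only basic spectral theory and one lemma on matrices, which is proved here.
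\end{abstract}

\maketitle

\section{Introduction}

Let $\Hi$ be a separable, infinite dimensional Hilbert space, and let $S$ be a bounded selfadjoint operator on $\Hi$. For $k\in\N$ and a bounded real sequence $\bc=(c_n)_{n\in\N}$, put
\[
U_k(S)=\sup_{P\in\cP_k}\tr SP
\qquad\text{and}\qquad
U_k(\bc)=\sup_{|F|=k}\ \sum_{n\in F}c_n ,
\]
where $\cP_k$ is the set of orthogonal projections of rank $k$. The corresponding infima are denoted by $L_k(S)$ and $L_k(\bc)$. Antezana, Massey, Ruiz and Stojanoff \cite{AMRS} proved two main results in terms of these numbers. The purpose of this note is to give simpler proofs of both.

The first one \cite[Theorem 3.10]{AMRS} concerns the set $\cD(S)$ of diagonals $(\ip{Se_n}{e_n})_{n\in\N}$ of $S$ in orthonormal bases of $\Hi$. It states that $\bc$ is a uniform limit of such diagonals exactly when
\begin{equation}\label{may}
L_k(S)\le L_k(\bc)\quad\text{and}\quad U_k(\bc)\le U_k(S),\qquad k\in\N .
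\end{equation}
In \cite{AMRS} this is deduced from Neumann's theorem for diagonal operators \cite{Neu}, by means of the Weyl-von Neumann theorem. We use neither of them. The observation that replaces them is that every infinite orthonormal sequence is uniformly close to an orthonormal basis, so that completeness can be ignored throughout the construction.

The second one \cite[Theorem 5.4]{AMRS}, which is our main concern, deals with frames. Let $S$ be positive and invertible, and let $c_n\ge0$ for all $n$. The pair $(S,\bc)$ is called \emph{frame admissible} if there are vectors $f_n\in\Hi$ such that
\begin{equation}\label{desc}
S=\sum_{n\in\N}f_n\otimes f_n
\qquad\text{and}\qquad \|f_n\|^2=c_n,\quad n\in\N .
\end{equation}
Here $(f\otimes f)x=\ip{x}{f}f$, and the series converges strongly. Equivalently, $\{f_n\}$ is a frame with frame operator $S$ and squared norms $c_n$. The theorem asserts that such a frame exists if $\sum c_n=\infty$, $\limsup\bc<\|S\|_e$, and $U_k(\bc)\le U_k(S)$ for all $k$, with strict inequality when $k$ exceeds the number of eigenvalues of $S$ in $[\,\|S\|_e,\|S\|\,]$.

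The proof in \cite{AMRS} removes the large entries of $\bc$, in two separate cases, and then invokes the theorem of Kornelson and Larson \cite{KL}, which covers $\sup c_n<\|S\|_e$. That theorem rests in turn on the projection decompositions of Dykema, Freeman, Kornelson, Larson, Ordower and Weber \cite{DFK}, on a splitting of $\bc$ into infinitely many divergent series, and on a separate analysis of $S=I$. A later route to it is to apply a theorem of M\"uller and Tomilov \cite[Theorem 1.1]{MT} to $S\oplus0$. Their proof also splits $\bc$, and builds a basis one vector at a time from the essential numerical range, with a quantitative estimate that forces completeness. The large entries of $\bc$ must again be treated apart. The result of \cite{MT} is also an ingredient in the much finer description of $\cD(S)$ by Bownik and Jasper \cite{BJ}.

Our proof is a single construction. We take finite rank projections $P_j\uparrow I$ for which $\tr SP_j$ is large compared with $\rk P_j$, and we shrink the operators $S^{1/2}P_jS^{1/2}$ slightly, so that their traces become partial sums of $\bc$. Along a subsequence, each increment majorizes the corresponding block of $\bc$, and the large entries of $\bc$ are absorbed by the first term. Convergence to $S$ is built in from the start. The theorem of Kornelson and Larson is obtained as a special case.

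The idea of cutting an operator into finite rank pieces whose traces match blocks of $\bc$ is not new. It is used for $S=I$ in \cite[Proposition 7]{KL}, and for sums of projections by Kaftal and Larson \cite{KaL}. Increasing projections with controlled traces also appear in P.~Fan's work on zero diagonals \cite{PFan}. The simplification here comes from controlling only the trace and the rank of the increments, which can be done directly for an arbitrary $S$.

The note is organized as follows. Section 2 contains the notation and the lemma on matrices. Section 3 treats diagonals and Section 4 treats frames; the proofs in these two sections are independent. In Section 5 we comment on the hypotheses of the theorem on frames.

\section{Notation and preliminaries.}

We write $L(\Hi)_h$ and $L(\Hi)^+$ for the selfadjoint and the positive bounded operators on $\Hi$, and $R(A)$ for the range of $A$. All projections are orthogonal. Given $S\in L(\Hi)_h$ with spectral measure $E$, let $\alpha$ and $\beta$ be the least and the greatest points of its essential spectrum. Thus, for every $\eps>0$, the projections $E(\alpha-\eps,\alpha+\eps)$ and $E(\beta-\eps,\beta+\eps)$ have infinite rank, while $E(-\infty,\alpha-\eps)$ and $E(\beta+\eps,\infty)$ have finite rank. We put
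\[
r(S)=\rk E[\beta,\infty)\in\{0,1,2,\dots,\infty\}.
\]
If $S\ge0$, then $\beta$ is the essential norm $\|S\|_e$.

\subsection*{Majorization}
The symbols $U_k$ and $L_k$ are also used for operators on finite dimensional spaces and for finite sequences, and we agree that $U_0=0$. Clearly $A\le B$ implies $U_k(A)\le U_k(B)$.

\begin{rem}[Ky Fan's principle \cite{KFan}]\label{fan}
Let $y_1,\dots,y_k$ be orthonormal eigenvectors of a selfadjoint operator $S$, with eigenvalues $\la_1\ge\dots\ge\la_k$, and suppose that $S\le\la_kI$ on $\{y_1,\dots,y_k\}^\perp$. Then
\[
S\le\la_kI+\sum_{i=1}^k(\la_i-\la_k)\,y_i\otimes y_i .
\]
Hence $U_k(S)=\la_1+\dots+\la_k$, and the supremum is attained at the projection onto the span of the $y_i$. This applies to selfadjoint matrices and to positive operators of finite rank. It also applies to any $S\in L(\Hi)_h$ when $k\le r(S)$, because the restriction of $S-\beta I$ to the range of $E[\beta,\infty)$ is positive and compact, and $S\le\beta I$ on the orthogonal complement.
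\end{rem}

The next lemma is Horn's theorem \cite{Horn} for a part of the diagonal. For completeness we include the classical argument by plane rotations; compare \cite{CL} and \cite[Theorem 2]{KL}.

\begin{lem}\label{horn}
Let $A$ be a selfadjoint operator on a space of finite dimension $d$, and let $\bc\in\R^n$ with $n\le d$. Suppose that $L_k(A)\le L_k(\bc)$ and $U_k(\bc)\le U_k(A)$ for $1\le k\le n$. Then there are orthonormal vectors $u_1,\dots,u_n$ such that $\ip{Au_i}{u_i}=c_i$ for all $i$.
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=1$ being trivial. Let $\la_1\ge\dots\ge\la_d$ be the eigenvalues of $A$, with orthonormal eigenvectors $v_1,\dots,v_d$. Since $\la_1\ge c_1\ge\la_d$, there is $j$ with $\la_j\ge c_1\ge\la_{j+1}$. So the span of $v_j$ and $v_{j+1}$ contains a unit vector $u_1$ with $\ip{Au_1}{u_1}=c_1$. If $n=1$ we are done. Otherwise, the compression $A'$ of $A$ to $u_1^\perp$ has the eigenvalues
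\[
\la_1,\ \dots,\ \la_{j-1},\ \ \la_j+\la_{j+1}-c_1,\ \ \la_{j+2},\ \dots,\ \la_d ,
\]
and this list is non increasing. Hence $U_k(A')$ equals either $U_k(A)$ or $U_{k+1}(A)-c_1$. For $k<n$, both numbers are at least $U_k(c_2,\dots,c_n)$, by hypothesis. In the same way, $L_k(A')$ equals either $L_k(A)$ or $L_{k+1}(A)-c_1$, and both are at most $L_k(c_2,\dots,c_n)$. The inductive hypothesis gives $u_2,\dots,u_n\in u_1^\perp$.
\end{proof}

\section{Diagonals of selfadjoint operators.}

We begin with the elementary fact that allows us to work with incomplete orthonormal sequences.

\begin{lem}\label{base}
Let $\{u_n\}_{n\in\N}$ be an orthonormal sequence in $\Hi$, and let $\eps>0$. There is an orthonormal basis $\{e_n\}_{n\in\N}$ of $\Hi$ such that $\|e_n-u_n\|\le\eps$ for all $n$.
\end{lem}

\begin{proof}
Divide $\N$ into blocks $B_1,B_2,\dots$ of $p$ elements each, where $2p^{-1/2}\le\eps$. Let $W$ be the closed span of the $u_n$, and let $Z\subseteq W$ be the closed span of the vectors $\sum_{n\in B_j}u_n$, $j\in\N$. The component of each $u_n$ in $Z$ has norm $p^{-1/2}$. Since $Z$ is infinite dimensional, there is a unitary from $Z$ onto $Z\oplus W^\perp$. Extend it by the identity on $W\ominus Z$ to a unitary $V$ from $W$ onto $\Hi$. Then the vectors $e_n=Vu_n$ form an orthonormal basis, and $\|e_n-u_n\|\le2p^{-1/2}$.
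\end{proof}

\begin{teo}[{\cite[Theorem 3.10]{AMRS}}, after \cite{Neu}]\label{diag}
Let $S\in L(\Hi)_h$ and let $\bc$ be a bounded real sequence. Then $\bc$ lies in the $\ell^\infty$-closure of $\cD(S)$ if and only if the inequalities \eqref{may} hold. In that case $\alpha\le\liminf\bc$ and $\limsup\bc\le\beta$.
\end{teo}

\begin{proof}
A sum of $k$ entries of a diagonal has the form $\tr SP$ with $P\in\cP_k$. So every diagonal satisfies \eqref{may}, and these inequalities pass to uniform limits.

Conversely, assume \eqref{may} and let $\eps>0$. The positive part $K$ of $S-(\beta+\eps)I$ has finite rank, and
\begin{equation}\label{limsup}
k\limsup\bc\le U_k(\bc)\le U_k(S)\le k(\beta+\eps)+\tr K,\qquad k\in\N .
\end{equation}
As $k$ and $\eps$ are arbitrary, $\limsup\bc\le\beta$. Likewise $\liminf\bc\ge\alpha$. Fix $m\ge1$ such that $c_n\in[\alpha-\eps,\beta+\eps]$ for $n>m$.

For each $k\le m$, choose projections in $\cP_k$ that attain $U_k(S)$ and $L_k(S)$ up to $\eps$. Compress $S$ to a subspace of finite dimension at least $2m$ that contains all their ranges. Keeping the eigenvectors of this compression, raise its $m$ largest eigenvalues by $\eps$ and lower its $m$ smallest ones by $\eps$. The resulting operator $A$ satisfies $U_k(A)\ge U_k(S)$ and $L_k(A)\le L_k(S)$ for $k\le m$. By Lemma \ref{horn}, there are orthonormal vectors $u_1,\dots,u_m$ with $\ip{Au_n}{u_n}=c_n$, and so $|\ip{Su_n}{u_n}-c_n|\le\eps$.

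Now let $n>m$ and suppose that $u_1,\dots,u_{n-1}$ are chosen. The unit sphere of their orthogonal complement is connected, and it meets the ranges of $E(\alpha-\eps,\alpha+\eps)$ and $E(\beta-\eps,\beta+\eps)$. The values of $\ip{Sx}{x}$ on this sphere therefore fill an interval that comes within $\eps$ of both $\alpha$ and $\beta$. So we can choose $u_n$ on it with $|\ip{Su_n}{u_n}-c_n|\le2\eps$.

Finally, Lemma \ref{base} gives an orthonormal basis with $|\ip{Se_n}{e_n}-c_n|\le2\eps(1+\|S\|)$ for all $n$.
\end{proof}

\section{Frames with given norms and frame operator.}

\subsection*{Operators of finite rank}
The following criterion is all that we need about finite sums. For $m=0$ it only asks that no $c_i$ exceed $\tr A/N$. For tight frames, this is the fundamental inequality of Casazza, Fickus, Kova\v{c}evi\'c, Leon and Tremain \cite{CFKLT}.

\begin{lem}\label{finito}
Let $A\in L(\Hi)^+$ have rank at most $N$, and let $\bc=(c_1,\dots,c_n)$ have non negative entries with sum $\tr A$. Suppose that, for some $a\ge0$ and some $0\le m\le n$,
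\begin{enumerate}
\item $c_i\le a$ for $i>m$,
\item $U_k(\bc)\le U_k(A)$ for $k\le m$, and
\item $U_m(\bc)+aN\le\tr A$.
\end{enumerate}
Then $A=\sum_{i=1}^nf_i\otimes f_i$ for some vectors with $\|f_i\|^2=c_i$.
\end{lem}

\begin{proof}
We first check that $U_k(\bc)\le U_k(A)$ for all $k\le n$. This is clear if $k\ge N$, since then $U_k(A)=\tr A$. It remains to consider $m<k<N$. By (1),
\[
U_k(\bc)\le U_m(\bc)+(k-m)a .
\]
The right side is affine in $k$. By (2) and (3), it is at most $U_k(A)$ at $k=m$ and at $k=N$. The same holds in between, because $k\mapsto U_k(A)$ is concave by Remark \ref{fan}.

Restrict $A$ to the sum of $R(A)$ and an $n$-dimensional subspace of $\ker A$. For $k\le n$, this does not change $U_k(A)$, and $L_k$ of the restriction is $0$. Lemma \ref{horn} gives orthonormal vectors $u_i$ with $\ip{Au_i}{u_i}=c_i$. Put $f_i=A^{1/2}u_i$. Then $\|f_i\|^2=c_i$ and
\[
\sum_{i=1}^nf_i\otimes f_i=A^{1/2}\Big(\sum_{i=1}^nu_i\otimes u_i\Big)A^{1/2}\le A .
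\]
Both sides have the same trace, so they are equal.
\end{proof}

\subsection*{The general case}
The cases $r(S)=\infty$ and $r(S)<\infty$ of the next statement are conditions 1 and 2 of \cite[Theorem 5.4]{AMRS}. Invertibility of $S$ plays no role in the proof.

\begin{teo}\label{main}
Let $S\in L(\Hi)^+$ and let $\bc$ be a bounded sequence of non negative numbers. Suppose that
\begin{enumerate}
\item $\sum_{n\in\N}c_n=\infty$ and $\limsup\bc<\|S\|_e$,
\item $U_k(\bc)\le U_k(S)$ for all $k\in\N$, with strict inequality if $k>r(S)$.
\end{enumerate}
Then $S$ has a decomposition \eqref{desc}. In particular, if $S$ is invertible, the pair $(S,\bc)$ is frame admissible.
\end{teo}

\begin{proof}
Fix $a$ with $\limsup\bc<a<\|S\|_e$, and $m$ such that $c_n\le a$ for $n>m$. For each $1\le k\le m$ there is a projection
\begin{equation}\label{G}
G_k\in\cP_k\quad\text{with}\quad\tr SG_k\ge U_k(\bc).
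\end{equation}
Indeed, the supremum $U_k(S)$ is attained if $k\le r(S)$, by Remark \ref{fan}, and it is strictly greater than $U_k(\bc)$ otherwise. Moreover, $E(b,\infty)$ has infinite rank for $a<b<\|S\|_e$, so that
\begin{equation}\label{grande}
\sup\{\tr(S-aI)G:\ G\text{ is a projection of finite rank}\}=\infty .
\end{equation}

\smallskip
\noindent\emph{Step 1: an exhaustion of $\Hi$.}
Let $\{e_j\}_{j\in\N}$ be an orthonormal basis, and let $P_0$ be the projection onto $R(G_1)+\dots+R(G_m)$. Given $P_{j-1}$, let $P_j$ be the projection onto the span of $R(P_{j-1})$, $e_j$ and $R(G)$, where $G$ is a projection of finite rank. Then $P_j-G$ is a projection of rank at most $1+\rk P_{j-1}$, and $S-aI\ge-aI$. Hence
\[
\tr(S-aI)P_j\ge\tr(S-aI)G-a\,(1+\rk P_{j-1}),
\]
and by \eqref{grande} we can choose $G$ so that the right side is at least $j$. Writing $t_j=\tr SP_j$ and $N_j=\rk P_j$, we have
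\[
P_j\uparrow I\quad\text{strongly},\qquad t_j-aN_j\to\infty .
\]

\smallskip
\noindent\emph{Step 2: matching the traces.}
Put $s_n=c_1+\dots+c_n$ and $s_0=0$. Since $s_n\to\infty$, for $j\ge1$ there is a largest $n_j$ with $s_{n_j}<t_j$, and $t_j-s_{n_j}\le\|\bc\|_\infty$. Therefore $s_{n_j}-aN_j\to\infty$, $n_j\to\infty$, and the numbers
\[
\theta_j=\frac{s_{n_j}-t_0}{t_j-t_0}
\]
lie in $(0,1)$ for large $j$ and tend to $1$. We keep $P_0$ and pass to a subsequence of $\{P_j\}_{j\ge1}$, choosing each term far enough beyond the preceding one. In this way we may assume that $0<\theta_1<\theta_2<\cdots$, that $m\le n_1<n_2<\cdots$, and that
\begin{equation}\label{rapido}
U_m(\bc)+aN_1\le s_{n_1},\qquad aN_j\le s_{n_j}-s_{n_{j-1}}\quad(j\ge2).
\end{equation}
Define
\[
A_j=S^{1/2}\big(P_0+\theta_j(P_j-P_0)\big)S^{1/2},\qquad j\ge1 .
\]
Then $\tr A_j=s_{n_j}$ and $R(A_j)\subseteq S^{1/2}R(P_j)$. Since both $\theta_j$ and $P_j$ increase, the operators $A_j$ increase, and they converge strongly to $S$.

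\smallskip
\noindent\emph{Step 3: decomposing the increments.}
The operator $A_1$ has rank at most $N_1$. For $k\le m$ it dominates $S^{1/2}G_kS^{1/2}$, which is positive and has rank at most $k$. So, by \eqref{G},
\[
U_k(A_1)\ge U_k(S^{1/2}G_kS^{1/2})=\tr SG_k\ge U_k(\bc).
\]
Together with \eqref{rapido}, this shows that Lemma \ref{finito} applies to $A_1$ and $(c_1,\dots,c_{n_1})$.

For $j\ge2$, the operator $A_j-A_{j-1}$ is positive and has rank at most $N_j$. Its trace is the sum of the block $(c_n)_{n_{j-1}<n\le n_j}$, whose entries are at most $a$. By \eqref{rapido}, Lemma \ref{finito} applies to this operator and this block, with $0$ in place of $m$.

We obtain vectors $f_n$ with $\|f_n\|^2=c_n$ and $\sum_{n\le n_j}f_n\otimes f_n=A_j$ for all $j$. The partial sums of $\sum f_n\otimes f_n$ increase, and a subsequence of them converges strongly to $S$. Hence the series converges strongly to $S$.
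\end{proof}

\section{Some remarks on the hypotheses.}

The necessary conditions of \cite[Theorem 5.1]{AMRS} also have a direct proof; the trace argument is the one used for matrices in \cite[Theorem 2]{KL}. It shows in addition that, when $\limsup\bc<\|S\|_e$, the other hypotheses of Theorem \ref{main} are necessary.

\begin{pro}
Suppose that $S\in L(\Hi)^+$ has a decomposition \eqref{desc}. Then $\sum c_n=\tr S$, $U_k(\bc)\le U_k(S)$ for all $k$, and $\limsup\bc\le\|S\|_e$. If $\limsup\bc<\|S\|_e$, then $U_k(\bc)<U_k(S)$ for all $k>r(S)$.
\end{pro}

\begin{proof}
The first claim follows by taking traces. If $|F|=k$ and the range of $P\in\cP_k$ contains $\{f_n:n\in F\}$, then
\begin{equation}\label{nec}
\tr SP=\sum_{n\in\N}\|Pf_n\|^2\ge\sum_{n\in F}c_n .
\end{equation}
Thus $U_k(\bc)\le U_k(S)$, and \eqref{limsup} gives $\limsup\bc\le\beta=\|S\|_e$.

Suppose now that $\limsup\bc<\beta$ and that $U_k(\bc)=U_k(S)$ for some $k>r(S)$. Every finite dimensional subspace is orthogonal to unit vectors $x$ with $\ip{Sx}{x}$ arbitrarily close to $\beta$. Hence $U_k(S)\ge U_{k-1}(S)+\beta$, and so $U_k(\bc)\ge U_{k-1}(\bc)+\beta$. It follows that if $k$ entries of $\bc$ have sum greater than $U_k(\bc)-\delta$, then each of them exceeds $\beta-\delta$. For small $\delta>0$ there are only finitely many such entries, so the supremum $U_k(\bc)$ is attained. By \eqref{nec}, $\tr SP=U_k(S)$ for some $P\in\cP_k$. Since $k>r(S)$, there is a unit vector $x\in R(P)$ with $E[\beta,\infty)x=0$. Then $\ip{Sx}{x}<\beta$, and we get $\tr SP<U_{k-1}(S)+\beta\le U_k(S)$, a contradiction.
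\end{proof}

\begin{rem}
Steps 1--3 in the proof of Theorem \ref{main} use only \eqref{G}, \eqref{grande}, the divergence of $\sum c_n$, and the bound $c_n\le a$ for $n>m$. Condition \eqref{grande} holds whenever the positive part of $S-aI$ has infinite trace, and this can happen for $a=\|S\|_e$. So the same proof covers some pairs with $\limsup\bc=\|S\|_e$. For example, taking $m=0$ and $c_n=a=1$, it shows that $S\in L(\Hi)^+$ is a strong sum of rank one projections if $\tr(S-I)_+=\infty$. This is one case of a theorem of Kaftal, Ng and Zhang \cite[Theorem 1.1]{KNZ}.
\end{rem}

\end{document}
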